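\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14cm,textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{Non-polyhedral initial singularities in constant curvature space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Monclair, Schlenker and Tholozan asked whether it is generic, for a maximal globally hyperbolic spatially compact space-time of constant curvature and dimension at least $3+1$, to have a cell complex as initial singularity. We prove that it is not. In every dimension $n+1\geq 4$, and in each of the flat, de Sitter and anti de Sitter cases, we construct open sets of space-times whose generic initial singularity contains a round disc, turned by the holonomy through an irrational angle. In the flat case we also show that non-simplicial real trees occur as slices of initial singularities in all these dimensions. Finally, over certain closed hyperbolic $3$-manifolds with non-trivial deformation space, no flat space-time except the static one has a singularity made of countably many convex pieces.

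\tableofcontents

\section{Introduction}

Space-times with the same constant curvature and dimension are locally isometric, and much of what distinguishes them can be read from the way they begin. The timelike geodesics which realize the cosmological time start from a subset of the past boundary, the \emph{initial singularity}. This article concerns the shape of that set in dimension at least $3+1$.

By a space-time we mean a time oriented Lorentzian manifold. It is called $MGHC$ if it has a compact Cauchy hypersurface and is maximal for this property. The $MGHC$ space-times of constant curvature were described by Mess \cite{Mess} in dimension $2+1$, and then by Scannell, Barbot, Bonsante, Andersson, B\'eguin and Zeghib \cite{Sca1,Bar,Bon,ABBZ}. We always consider the initial singularity $\Sigma$ of the universal cover, together with the action of the fundamental group $\Gamma$.

In dimension $2+1$ the set $\Sigma$ is the real tree dual to a measured geodesic lamination \cite{Mess,BG,BB}. It is simplicial only when the lamination is a multicurve. In higher dimension the general results are of a softer nature. In the flat case Bonsante \cite{Bon} proved that $\Sigma$ is contractible and is dual to a geodesic stratification of $\HH^n$. Belraouti \cite{Bel} proved that its completion is a $CAT(0)$ space, and that it is the limit of the levels of every $C^2$ quasi-concave Cauchy time.

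The explicit examples are polyhedral. Bending along a totally geodesic hypersurface \cite{JM} gives a simplicial tree. Bending along several hypersurfaces, or along a piecewise totally geodesic complex, gives the simplicial singularities of \cite{Bon}; see \cite{Apa,Mon} for such deformations. Monclair, Schlenker and Tholozan \cite{MST} found families of de Sitter and anti de Sitter space-times, in all dimensions at least $3+1$, for which $\Sigma/\Gamma$ is a $2$-dimensional cell complex. They ask \cite[Section~1.6]{MST} to what extent this is generic, or whether generic space-times have a much more intricate initial singularity. The $2+1$ case gives no direct answer, since it rests on the abundance of measured laminations on a surface.

We show that, in every dimension $n+1\geq4$ and for each sign of the curvature, the space-times with a cellular singularity need not even be dense. The examples come from bending in the concave direction. For a suitable hypersurface, the singularity then has a convex cell of dimension $n-1$ dual to a prescribed closed geodesic. This cell survives every small deformation, and it is invariant under the rotational holonomy of the geodesic. So it is not a polytope when that holonomy has infinite order.

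Two of our tools are borrowed. Finite covers are produced by separability, in the manner of Bergeron, Haglund and Wise \cite{BHW}. The three geometries are treated together by viewing a flat space-time as a rescaled limit of curved ones, as in the work of Danciger \cite{Dan} and of Barbot and Fillastre \cite{BF}.

\section{Background and statement of results}

\subsection{Flat space-times}\label{ss:flat}
Let $V=\R^{1,n}$, with signature $(-,+,\dots,+)$, and fix $e_0\in\HH^n\subset V$. We identify $\partial\HH^n$ with the set $\Sp$ of lightlike vectors $\xi$ such that $\ps{\xi}{e_0}=-1$. Let $\Gamma$ be a torsion free uniform lattice of $O^+(1,n)$. An element $\gamma\neq1$ has an axis with endpoints $\gamma^\pm\in\Sp$. Its restriction to the Euclidean space $\{\gamma^+,\gamma^-\}^\perp$ is its \emph{rotational part}.

A cocycle $\tau\in Z^1(\Gamma,V)$ defines an affine action $g_\tau x=gx+\tau(g)$. By \cite{Bon}, this action preserves a unique future complete regular domain $\Omega_\tau$. The quotients $\Omega_\tau/\Gamma$ are the future complete flat $MGHC$ space-times with linear holonomy $\Gamma$, so these are parametrized by $H^1(\Gamma,V)$. The zero class gives the static space-time. (The non-orientable case follows from the orientable one by uniqueness.)

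The support function $h_\tau(p)=\sup_{x\in\Omega_\tau}\ps xp$ is finite and convex on the cone of future causal vectors, and
\begin{equation}\label{eq:equiv}
h_\tau(gp)=h_\tau(p)+\ps{\tau(g)}{gp}.
\end{equation}
Its restriction $\varphi_\tau$ to lightlike vectors is continuous, and
$$\overline\Omega_\tau=\{x\in V:\ \ps x\xi\leq\varphi_\tau(\xi)\text{ for all }\xi\in\Sp\};$$
see \cite{Bar,BF}. Let $o\in\HH^n$, and suppose that $g_io$, with $g_i\in\Gamma$, goes to infinity at bounded distance from the ray $[o,\xi)$. Then $g_i^{-1}\xi\to0$ in $V$, and \eqref{eq:equiv} gives
\begin{equation}\label{eq:lim}
\varphi_\tau(\xi)=\lim_i\ps{\tau(g_i)}{\xi}.
\end{equation}
In particular $\varphi_\tau$ is linear in $\tau$.

The initial singularity $\Sigma_\tau$ is the set of points of $\partial\Omega_\tau$ with a spacelike support hyperplane. It is connected \cite{Bon}. For $x\in\overline\Omega_\tau$ put
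$$\Lambda(x)=\{\xi\in\Sp:\ \ps x\xi=\varphi_\tau(\xi)\}.$$
The normals to the support hyperplanes at $x$ form the convex cone spanned by $\Lambda(x)$, and $h_\tau=\ps x\cdot$ on that cone. Hence $x\in\Sigma_\tau$ if and only if $\Lambda(x)$ has at least two points. The convex hulls in $\HH^n$ of these sets $\Lambda(x)$ are the \emph{strata} of the geodesic stratification.

For $\xi\neq\eta$, the \emph{cell} $C(\xi,\eta)$ is the set of $x\in\overline\Omega_\tau$ such that $\xi,\eta\in\Lambda(x)$. It is a closed convex subset of an affine space directed by $\{\xi,\eta\}^\perp$. It lies in the subdifferential of $h_\tau$ at each point of the geodesic $(\xi,\eta)$. So the cells of all geodesics meeting a given compact subset of $\HH^n$ lie in one compact subset of $V$. Every convex subset of $\Sigma_\tau$ lies in a cell: take $\xi,\eta\in\Lambda(x)$ with $x$ in its relative interior.

\subsection{De Sitter and anti de Sitter space-times}\label{ss:curved}
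Let $W=V\oplus\R$ and $Q_\kappa(\xi,t)=\ps\xi\xi+\kappa t^2$. We write the elements of $W^*$ as pairs $w=(y,s)$, with $w(\xi,t)=\ps y\xi-st$. For $\kappa\neq0$ the quadric
$$X_\kappa=\{(y,s):\ \kappa\ps yy+s^2=1\},$$
with the metric induced by the dual form $\ps yy+s^2/\kappa$, has curvature $\kappa$, and $O(Q_\kappa)$ acts on it by isometries. Thus $X_1$ is the de Sitter space and $X_{-1}$ is the anti de Sitter space. The dilation $a_\kappa(\xi,t)=(\xi,|\kappa|^{1/2}t)$ conjugates $O(Q_\kappa)$ to $O(Q_{\pm1})$. It corresponds to the homothety $(y,s)\mapsto(|\kappa|^{1/2}y,s)$ from $X_\kappa$ to $X_{\pm1}$.

The Minkowski space is $X_0=\{s=1\}$. Indeed, the representation
$$\rho_\tau(g)(\xi,t)=(g\xi,\ t+\ps{\tau(g)}{g\xi})$$
acts on $W^*$ by $(y,s)\mapsto(gy+s\tau(g),s)$. For $\tau=0$ we get the \emph{Fuchsian} representation $\iota(g)=g\oplus1$.

The representation $\iota$ is projective Anosov. By \cite{GW}, such representations form an open subset of $\Hom(\Gamma,SL^\pm(W))$. Each has a continuous equivariant limit map $\Sp\to\mathbb P(W)$, which sends $g^+$ to the attracting line of $\rho(g)$ and varies continuously with $\rho$. Dilations conjugate $\rho_\tau$ arbitrarily close to $\iota$, so $\rho_\tau$ is Anosov. Its limit map is $\xi\mapsto[\xi:\varphi_\tau(\xi)]$, because this holds at attracting fixed points by \eqref{eq:equiv}. For $\rho$ close to some $\rho_\tau$, we denote by $\zeta_\rho:\Sp\to W$ the lift of the limit map whose $V$-component has product $-1$ with $e_0$.

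Every $\rho\in\Hom(\Gamma,O(Q_{\pm1}))$ close to $\iota$ is the holonomy of a $MGHC$ space-time $\Omega_\rho/\Gamma$ with Cauchy hypersurface $\HH^n/\Gamma$. Here $\Omega_\rho$ is the component of
$$\{w\in X_{\pm1}:\ w\circ\zeta_\rho<0\}$$
which contains the positive multiple of $(e_0,2)$. See \cite{Sca1,ABBZ} for the de Sitter case and \cite{BM} for the anti de Sitter case. The initial singularity $\Sigma_\rho$ consists of the points of the past boundary with a spacelike support hyperplane. The time orientation is chosen so that $\Sigma_\iota=\{(0,1)\}$. We use only two properties.
\begin{itemize}
\item[(S1)] If $w\in\Sigma_\rho$, then $w\circ\zeta_\rho\leq0$.
\item[(S2)] Let $(\rho,w)$ be close to $(\iota,(0,1))$, with $w\in X_{\pm1}$ and $w\circ\zeta_\rho\leq0$. If $w$ vanishes at two points of $\zeta_\rho(\Sp)$ whose sum is timelike, then $w\in\Sigma_\rho$.
\end{itemize}
The first is clear. For the second, project the segment $w+u(e_0,0)$, $0<u\leq1/2$, radially to $X_{\pm1}$. The resulting curve consists of forms which are negative on $\zeta_\rho(\Sp)$, and it is $C^1$-close to the one issued from $(0,1)$. So it is a future timelike curve of $\Omega_\rho$, and $w$ is on the past boundary. The timelike sum defines a spacelike support hyperplane at $w$.

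\subsection{Polyhedral singularities and rotation discs}
\begin{defi}
An initial singularity $\Sigma$ is \emph{polyhedral} if it is a union of countably many geodesic simplices. A \emph{rotation disc} of $\Sigma$ is a closed round disc $D$ of positive radius in a totally geodesic spacelike surface $\Pi$, such that $D$ is an open subset of $\Sigma\cap\Pi$, and some element of $\Gamma$ acts on $D$ as a rotation of infinite order.
\end{defi}
No finiteness or compatibility is required of the simplices, so this notion of polyhedrality covers all the examples recalled in the introduction.

\begin{lemm}\label{lem:disc}
If $\Sigma$ has a rotation disc, then $\Sigma$ is not polyhedral, and $\Sigma/\Gamma$ is not Hausdorff. In particular $\Sigma/\Gamma$ is not homeomorphic to a cell complex.
\end{lemm}
\begin{proof}
A simplex contained in $\Sigma$ meets $\Pi$ in a convex polygon, possibly degenerate. If this polygon meets $D$, it lies in $D$ by connectedness, and so contains finitely many points of $\partial D$. Thus countably many simplices cannot cover $\partial D$. Moreover, the orbit of a point of $\partial D$ is countable and its closure contains $\partial D$, so it is not closed.
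\end{proof}
The last argument applies both to the induced topology and to the length distance of $\Sigma$, which on $D$ is at most the distance of $D$.

\subsection{Statement of results}
A lattice of $O^+(1,n)$ is \emph{arithmetic of simplest type} if it is commensurable with $O^+(q,\mathcal O_{\mathbf k})$. Here $\mathbf k$ is a totally real number field, and $q$ is a Lorentzian form over $\mathbf k$ whose other Galois conjugates are definite. Closed manifolds of this type exist in every dimension, including non-orientable ones \cite{LR}.

\begin{theo}\label{th:main}
Let $n\geq3$, and let $M_0=\HH^n/\Gamma_0$ be a closed arithmetic hyperbolic manifold of simplest type, non-orientable if $n$ is even. Then $M_0$ has a finite cover $\HH^n/\Gamma$ with the following properties.
\begin{itemize}
\item In the flat case: there is a non-empty open cone of $H^1(\Gamma,V)$ in which every initial singularity has a rotation disc.
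\item In the de Sitter and anti de Sitter cases: every neighborhood of $\iota$ in $\Hom(\Gamma,O(Q_{\pm1}))$ contains a non-empty open set $U$ such that $\Sigma_\rho$ has a rotation disc for all $\rho$ in a dense $G_\delta$ subset of $U$.
\end{itemize}
For all these space-times, $\Sigma$ is not polyhedral and $\Sigma/\Gamma$ is not a cell complex.
\end{theo}

The open sets are open in the whole deformation space, and not only in a family of bendings. By duality we obtain:

\begin{cor}\label{cor:core}
For generic $\rho\in U$, the convex core of the quasi-Fuchsian hyperbolic or anti de Sitter $(n+1)$-manifold with holonomy $\rho$ is not locally a finite intersection of half-spaces.
\end{cor}

A disc is still a single convex piece. The next two results show that, in the flat case, countably many convex pieces may not suffice. The stratification then has uncountably many strata.

\begin{theo}\label{th:trees}
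Let $n\geq3$. Every torsion free uniform lattice $\Gamma_0$ of simplest type has a finite index subgroup $\Gamma$, containing a closed surface group $L$ which preserves a subspace $V'\simeq\R^{1,2}$, such that every $\sigma\in Z^1(L,V')$ extends to some $\tau\in Z^1(\Gamma,V)$ with
$$\Sigma_\tau\cap V'=\Sigma_\sigma.$$
So the real tree dual to any measured lamination of this surface is a slice of some $\Sigma_\tau$. If the lamination is non-zero and has no closed leaf, then $\Sigma_\tau$ is not a countable union of convex sets.
\end{theo}

\begin{theo}\label{th:three}
Let $\Gamma$ be a torsion free uniform lattice of $SO^+(1,3)$ in which no non-elementary subgroup preserves a totally geodesic plane. Then for every non-zero $[\tau]\in H^1(\Gamma,V)$, the singularity $\Sigma_\tau$ is not a countable union of convex sets.
\end{theo}

\begin{rmq}
1) Theorem \ref{th:three} applies to the Fibonacci group $F(2,8)$. Scannell \cite{Sca2} showed that $H^1(\Gamma,V)\neq0$ for this group, although the manifold has no closed immersed totally geodesic surface. The group is arithmetic \cite{HKM}, so a non-elementary subgroup preserving a plane would produce such a surface \cite[Section~9.5]{MR}.

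2) By Belraouti's theorem \cite{Bel}, the levels of the $CMC$ time of a flat space-time converge, in the Gromov equivariant topology, to the completion of $\Sigma_\tau$. On the cone of Theorem \ref{th:main}, this $CAT(0)$ limit therefore has non-closed $\Gamma$-orbits.

3) Non-orientability for even $n$ is needed in our proof of openness. The examples lift to the orientation cover, where we do not claim that they fill an open set. Nor do we claim that non-polyhedral singularities are generic over every manifold.
\end{rmq}

\section{Concave bending}

\subsection{Finite covers and bending cocycles}
Let $\Gamma_0$ be a torsion free uniform lattice of simplest type. Call a totally geodesic subspace of $\HH^n$ \emph{rational} if its span is defined over $\mathbf k$. Rational hyperplanes are dense among all hyperplanes. The stabilizer in $\Gamma_0$ of a rational subspace acts cocompactly on it.

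Quasiconvex subgroups of $\Gamma_0$ are closed in the profinite topology \cite{BHW}. By Minasyan \cite[Theorem~1.1]{Min}, in a hyperbolic group with this property every finite product of quasiconvex subgroups is closed as well.

\begin{lemm}\label{lem:cover}
Let $L\subset\Gamma_0$ be a quasiconvex subgroup. Let $B_1,B_2\subset\Gamma_0$ be subgroups acting cocompactly on totally geodesic subspaces $Y_1,Y_2$, and let $d_0\geq0$. There is a finite index subgroup $\Gamma\supset L$ such that every $g\in\Gamma$ with $d(Y_1,gY_2)\leq d_0$ belongs to $B_1LB_2$.
\end{lemm}
\begin{proof}
The elements $g\in\Gamma_0$ with $d(Y_1,gY_2)\leq d_0$ form finitely many double cosets $B_1g_iB_2$. Since $B_1LB_2$ is closed, there is a normal subgroup $N$ of finite index such that $g_i\in B_1LB_2N$ only if $g_i\in B_1LB_2$. Put $\Gamma=LN$. If $\Gamma$ meets $B_1g_iB_2$, then $g_i\in B_1LNB_2=B_1LB_2N$, and so $B_1g_iB_2\subset B_1LB_2$.
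\end{proof}
By intersecting subgroups, finitely many such conditions with the same $L$ can be imposed at once.

Let $\mathcal H$ be a locally finite $\Gamma$-invariant family of hyperplanes, and let $o$ be a point on none of them. Denote by $\beta_{\mathcal H}(g)$ the sum of the unit normals, pointing away from $o$, of the members of $\mathcal H$ which separate $o$ from $go$. This is the \emph{bending cocycle} of $\mathcal H$. The cocycle relation holds because two opposite crossings of a hyperplane cancel.

\subsection{A cell dual to a closed geodesic}
From now until the end of Section \ref{s:stab}, $\Gamma_0$ is as in Theorem \ref{th:main}.

\begin{prop}\label{prop:cell}
There are a finite index subgroup $\Gamma\subset\Gamma_0$, an element $\gamma\in\Gamma$, and a locally finite $\Gamma$-invariant family $\mathcal H$ of disjoint hyperplanes such that, for $\tau=-\beta_{\mathcal H}$:
\begin{itemize}
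\item[1)] $1$ is not an eigenvalue of $\gamma$, and the rotational part of $\gamma$ has infinite order;
\item[2)] the fixed point $y$ of $\gamma_\tau$ lies in $\overline\Omega_\tau$, and $\Lambda(y)=\{\gamma^+,\gamma^-\}$.
\end{itemize}
\end{prop}

The proof rests on the following estimate. For a future timelike vector $x$ we write $|x|=\sqrt{-\ps xx}$, and we call $x/|x|\in\HH^n$ its direction.

\begin{lemm}\label{lem:escape}
Let $H_1,\dots,H_p$ be hyperplanes at pairwise distance at least $\delta>0$, crossed in this order by a segment, and let $v_i$ be their unit normals pointing forward. Put $K=(1-e^{-\delta})^{-1}$. If $x_0$ is future timelike and $\ps{x_0}{v_1}\leq-K$, then $x_0+v_1+\dots+v_p$ is future timelike.
\end{lemm}
\begin{proof}
Put $x_i=x_{i-1}+v_i$, and assume that $x_{i-1}$ is future timelike with $\ps{x_{i-1}}{v_i}\leq-K$. Since $K>1$, for $t\in[0,1]$ we have
$$\ps{x_{i-1}+tv_i}{x_{i-1}+tv_i}\leq\ps{x_{i-1}}{x_{i-1}}-2Kt+t^2<0.$$
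So $x_i$ is future timelike. Moreover $\ps{x_i}{v_i}\leq1-K<0$. The direction of $x_i$ thus lies behind $H_i$, at a distance $s$ with $|x_i|\sinh s\geq K-1$. If $i<p$, it lies behind $H_{i+1}$ at distance at least $s+\delta$. Hence
$$-\ps{x_i}{v_{i+1}}\geq|x_i|\sinh(s+\delta)\geq e^\delta(K-1)=K,$$
and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
\emph{The element $\gamma$.} A fixed power of each element of $\Gamma_0$ is defined over $\mathbf k$. So the roots of unity which occur as eigenvalues have bounded degree, and there is an integer $N$ such that every rotational part of finite order has order dividing $N$. Consider the irreducible component of the algebraic group $O(1,n)$ on which $\det=(-1)^{n+1}$. By hypothesis it meets $\Gamma_0$, and by Borel's density theorem the intersection is Zariski dense. The conditions
$$\det(g-1)\neq0,\qquad\rank(g^N-1)>2$$
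are Zariski open. They are satisfied in this component by a loxodromic element whose rotational part is a sum of irrational plane rotations, with one more eigenvalue $-1$ if $n$ is even. So some $\gamma\in\Gamma_0$ satisfies them, which gives 1).

\emph{The hyperplane.} Parametrize the axis $\mathcal A$ of $\gamma$ by arc length, with $\gamma\alpha(t)=\alpha(t+\ell)$. Put $o=\alpha(0)$ and $E=\{\gamma^+,\gamma^-\}^\perp$. We have
$$(\gamma-1)o=2\sinh(\ell/2)\,\alpha'(\ell/2).$$
Choose a unit vector $v$ close to $\alpha'(\ell/2)$ and normal to a rational hyperplane $H$. Then $y=(\gamma-1)^{-1}v$ is future timelike. The hyperplane $H$ crosses $\mathcal A$ between $o$ and $\gamma o$, and $v$ points away from $o$. The hyperplanes $\gamma^kH$ bound nested half-spaces, and their pairwise distances are at least $\delta=d(H,\gamma H)>0$.

Choose $r>0$ such that the set
$$\mathcal B=\{\gamma^ky+m:\ k\in\mathbb Z,\ m\in E,\ \|m\|\leq r\}$$
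consists of future timelike vectors. This is possible since $\mathcal B$ is the union of the $\gamma$-translates of its compact part $k=0$. For the same reason, its vectors have norm at least some $b>0$, and direction within some distance $d_1$ of $\mathcal A$. Fix $d_2>d_1$ with $b\sinh(d_2-d_1)\geq K=(1-e^{-\delta})^{-1}$.

\emph{The cover.} Let $B$ be the stabilizer of $H$ in $\Gamma_0$. Apply Lemma \ref{lem:cover} with $L=\langle\gamma\rangle$ to the pairs $(H,H)$ and $(\mathcal A,H)$. We get $\Gamma\ni\gamma$ such that, for $g\in\Gamma$,
$$d(H,gH)\leq\delta\ \Rightarrow\ g\in B\langle\gamma\rangle B,\qquad d(\mathcal A,gH)\leq d_2\ \Rightarrow\ g\in\langle\gamma\rangle B.$$
So distinct members of $\mathcal H=\Gamma H$ are at distance at least $\delta$, and those which are not of the form $\gamma^kH$ are at distance more than $d_2$ from $\mathcal A$. Let $\tau=-\beta_{\mathcal H}$. Then $\tau(\gamma)=-v$, so $y$ is the fixed point of $\gamma_\tau$.

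\emph{The cell.} Let $x=y+m$ with $m\in E$ and $\|m\|\leq r$. We claim that $x-\tau(g)$ is future timelike for every $g\in\Gamma$. Let $H_1,\dots,H_p$ be the members of $\mathcal H$ crossed from $o$ to $go$, so that $x-\tau(g)=x+v_1+\dots+v_p$. The connected set $\mathcal A\cup\bigcup_k\gamma^kH$ contains $o$ and meets no other member of $\mathcal H$. So the $H_i$ of the form $\gamma^kH$ come first; let $j\geq0$ be their number. By nestedness, they are exactly those crossed from $o$ to $\gamma^ko$, where $k=\pm j$. Therefore
$$x'=x+v_1+\dots+v_j=y+m-\tau(\gamma^k)=\gamma^ky+m\in\mathcal B.$$
If $j=p$ the claim holds. Otherwise the direction of $x'$ lies behind $H_{j+1}$, at distance at least $d_2-d_1$. So $\ps{x'}{v_{j+1}}\leq-K$, and the claim follows from Lemma \ref{lem:escape}.

The claim gives $\ps x\xi\leq\ps{\tau(g)}\xi$ for all $g\in\Gamma$ and $\xi\in\Sp$. By \eqref{eq:lim} we get $\ps x\xi\leq\varphi_\tau(\xi)$. Maximizing over $m$,
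$$\varphi_\tau(\xi)-\ps y\xi\geq r\|\xi_E\|,$$
where $\xi_E$ is the component of $\xi$ in $E$. The right side is positive unless $\xi=\gamma^\pm$. The left side is homogeneous of degree one, and is $\gamma$-invariant by \eqref{eq:equiv}. So it vanishes at the eigenvectors $\gamma^\pm$. This proves 2).
\end{proof}

\section{Open sets of space-times with a rotation disc}\label{s:stab}

In this section we prove Theorem \ref{th:main} and Corollary \ref{cor:core}. We keep $\Gamma$, $\gamma$, $\mathcal H$, $\tau$, $y$ and $E$ from Proposition \ref{prop:cell} and its proof.

\subsection{Stability of the cell}
The action of $\rho_\tau(\gamma)$ on $W^*$ has simple eigenvalues $e^{\ell}$, $e^{-\ell}$ and $1$, the last with eigenvector $(y,1)$. The other eigenvalues are those of the rotational part, with spectral subspace $E\times\{0\}$. Hence, for $\rho$ close to $\rho_\tau$ in $\Hom(\Gamma,SL^\pm(W))$, the action of $\rho(\gamma)$ has exactly one eigenvalue close to $1$, with an eigenvector $w_\rho=(y_\rho,1)$ close to $(y,1)$. It also has a spectral subspace $E_\rho$ close to $E\times\{0\}$. Put
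$$C_\rho=\{w\in w_\rho+E_\rho:\ w\circ\zeta_\rho\leq0\}.$$

\begin{prop}\label{prop:stab}
There is a neighborhood $\mathcal U$ of $\rho_\tau$ such that, for $\rho\in\mathcal U$:
\begin{itemize}
\item[1)] the elements of $C_\rho$ vanish at $\zeta_\rho(\gamma^\pm)$;
\item[2)] $C_\rho$ lies in a compact subset of $\{s\geq1/2\}$ which does not depend on $\rho$;
\item[3)] if $\rho(\gamma)$ fixes $w_\rho$ and preserves a Euclidean norm on $E_\rho$, then $C_\rho$ is a $\rho(\gamma)$-invariant compact convex neighborhood of $w_\rho$ in $w_\rho+E_\rho$.
\end{itemize}
\end{prop}
\begin{proof}
1) The vectors $\zeta_\rho(\gamma^\pm)$ are eigenvectors of $\rho(\gamma)$, with eigenvalues close to $e^{\pm\ell}$. They are annihilated by $\R w_\rho\oplus E_\rho$, on which all eigenvalues have modulus close to $1$.

2) Suppose that $\rho_i\to\rho_\tau$ and that $w_i\in C_{\rho_i}$ goes to infinity. After normalization, a subsequence converges to $(m,0)$, where $m\in E\setminus\{0\}$ and $\ps m\xi\leq0$ for all $\xi\in\Sp$. This is impossible for a spacelike vector. So $C_\rho$ is uniformly bounded near $\rho_\tau$. The coordinate $s$ is then close to $1$ on it, because $E_\rho$ is close to $E\times\{0\}$.

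3) The vector $\rho(\gamma)\zeta_\rho(\xi)$ is a multiple of $\zeta_\rho(\gamma\cdot\xi)$. The factor is positive for $\rho=\rho_\tau$, hence for nearby $\rho$. So $C_\rho$ is invariant. Let $\mathcal K$ be a compact subset of $\Sp\setminus\{\gamma^\pm\}$ whose $\gamma$-translates cover $\Sp\setminus\{\gamma^\pm\}$. By Proposition \ref{prop:cell}, we have $w_\rho\circ\zeta_\rho<0$ on $\mathcal K$ for $\rho=\rho_\tau$, hence for nearby $\rho$. The same inequality holds for all $w$ in a small ball of $w_\rho+E_\rho$ centered at $w_\rho$. This ball is invariant, so its elements are negative on all of $\zeta_\rho(\Sp\setminus\{\gamma^\pm\})$, and they belong to $C_\rho$.
\end{proof}

In the situation of 3), suppose that $\rho(\gamma)$ has infinite order on $E_\rho$. It then acts on some plane $E'\subset E_\rho$ as an irrational rotation. A compact convex neighborhood of the origin which is invariant under such a rotation is a round disc. Thus
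\begin{equation}\label{eq:disc}
D_\rho=\{w\in w_\rho+E':\ w\circ\zeta_\rho\leq0\}\quad\text{is a round disc centered at }w_\rho.
\end{equation}

\subsection{The flat case}
Let $\tau'$ be close to $\tau$ and let $\rho=\rho_{\tau'}$. Then $y_\rho$ is the fixed point of $\gamma_{\tau'}$, and $\rho(\gamma)$ acts on $E_\rho=E\times\{0\}$ by the rotational part of $\gamma$, which has infinite order. By \eqref{eq:disc}, $\overline\Omega_{\tau'}$ meets the spacelike plane $w_\rho+E'\subset X_0$ exactly in $D_\rho$. By point 1) of Proposition \ref{prop:stab}, $D_\rho\subset\Sigma_{\tau'}$. So $D_\rho$ is a rotation disc.

Adding a coboundary translates the domain, and multiplying the cocycle by a positive number dilates it. We thus obtain an open cone of $H^1(\Gamma,V)$. With Lemma \ref{lem:disc}, this proves Theorem \ref{th:main} in the flat case.\qed

\subsection{The de Sitter and anti de Sitter cases}
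For a unit spacelike vector $v$ and $\kappa\in\R$, put $J^\kappa_v(\xi,t)=(\kappa tv,-\ps v\xi)$. This endomorphism is skew for $Q_\kappa$. It is linear in $v$, and conjugation by $\iota(g)$ changes $v$ into $gv$. For $g\in\Gamma$, let $v_1,\dots,v_p$ be the forward normals of the members of $\mathcal H$ crossed from $o$ to $go$, and put
$$\rho^\kappa(g)=\exp(J^\kappa_{v_1})\cdots\exp(J^\kappa_{v_p})\,\iota(g).$$
Since the hyperplanes are disjoint, this is a representation: it is the bending of Johnson and Millson \cite{JM}. It preserves $Q_\kappa$, it is analytic in $\kappa$, and $\rho^0=\rho_\tau$. Moreover $a_\kappa J_v^\kappa a_\kappa^{-1}=|\kappa|^{1/2}J_v^{\pm1}$, so $a_\kappa\rho^\kappa a_\kappa^{-1}\to\iota$ as $\kappa\to0$.

Fix a small $\kappa\neq0$ of the required sign. Let $U$ be an open neighborhood of $\rho^\kappa$ in $\mathcal U\cap\Hom(\Gamma,O(Q_\kappa))$, such that $a_\kappa Ua_\kappa^{-1}$ lies in the prescribed neighborhood of $\iota$. We work in $X_\kappa$, which is homothetic to $X_{\pm1}$. For $N\geq1$, let $Z_N$ be the algebraic set of representations such that $\rank(\rho(\gamma)^N-1)\leq2$.

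\begin{prop}\label{prop:curved}
If $\mathcal U$ and $|\kappa|$ are small enough, then $\Sigma_\rho$ has a rotation disc for every $\rho\in U\setminus\bigcup_NZ_N$.
\end{prop}
\begin{proof}
The spectrum of $\rho(\gamma)$ is symmetric under inversion. So its only eigenvalue close to $1$ equals $1$, and $w_\rho$ is fixed. The space $W^*$ is the orthogonal sum of $\R w_\rho$, of $E_\rho$, and of the plane spanned by the two extreme eigenvectors, which has signature $(1,1)$. The square norm $\ps{y_\rho}{y_\rho}+1/\kappa$ of $w_\rho$ has the sign of $\kappa$. Comparing signatures, $E_\rho$ is positive definite. So point 3) of Proposition \ref{prop:stab} applies. As $\rho$ lies in no $Z_N$, the action on $E_\rho$ has infinite order, and \eqref{eq:disc} holds.

By point 2), for small $|\kappa|$ the disc $D_\rho$ projects radially to a subset $D$ of $X_\kappa$, whose image in $X_{\pm1}$ is as close to $(0,1)$ as we wish. The set $D$ is a round disc in the totally geodesic spacelike surface cut out by $\R w_\rho\oplus E'$. Its points vanish at $\zeta_\rho(\gamma^\pm)$. The sum of these two vectors is timelike, since its $Q_\kappa$-norm is close to $2\ps{\gamma^+}{\gamma^-}<0$. So $D\subset\Sigma_\rho$ by (S2). By (S1) and \eqref{eq:disc}, no other point of the surface close to $D$ lies in $\Sigma_\rho$.
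\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:main}]
The representation $\rho^0$ lies in no $Z_N$. By analyticity, the same holds for $\rho^\kappa$ outside a countable set of values of $\kappa$. We choose $\kappa$ outside this set.

The real algebraic set $\Hom(\Gamma,O(Q_\kappa))$ is a finite union of connected analytic submanifolds \cite[Section~2.9]{BCR}. Shrink $U$ so that it meets only those whose closure contains $\rho^\kappa$. If $Z_N\cap U$ had an interior point in $U$, then $Z_N$ would contain an open subset of one of these submanifolds. It would then contain the whole submanifold, and hence $\rho^\kappa$, which is false. So each $Z_N\cap U$ is closed and nowhere dense in $U$. Baire's theorem, Proposition \ref{prop:curved} and Lemma \ref{lem:disc} conclude the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:core}]
The core is the quotient of the convex hull of the limit set in $\{Q_\kappa=-1\}$. The linear forms which support this hull at a point of the axis of $\rho(\gamma)$ are those which are non-positive on $\zeta_\rho(\Sp)$ and vanish at $\zeta_\rho(\gamma^\pm)$. If the hull were a finite intersection of half-spaces near that point, they would form a polyhedral cone. But this cone meets the plane $w_\rho+E'$ in the disc \eqref{eq:disc}.
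\end{proof}

\section{Real trees in flat $(n+1)$-space-times}

In this section we prove Theorem \ref{th:trees}. Choose a rational plane $P\subset\HH^n$, with span $V'$, and write $\xi=\xi'+\xi^\perp$ according to $V=V'\oplus V'^\perp$. The form $q$ is totally definite on $V'^\perp$, so the stabilizer of $P$ acts there through a finite group. It thus has a finite index subgroup $L$, defined over $\mathbf k$, which acts trivially on $V'^\perp$ and preserves the orientation of $P$.

By Mess \cite{Mess} (see also \cite{BB}), bending gives a continuous bijection from the measured laminations of $P/L$ onto $H^1(L,V')$. Weighted simple closed geodesics are dense among measured laminations. So there are simple closed geodesics $c_1,\dots,c_p$ whose bending classes span $H^1(L,V')$. Let $H_i$ be the hyperplane orthogonal to $P$ along a lift of $c_i$. It is rational, since its normal spans the fixed line in $V'$ of an element of $L$. Choose also an orthonormal basis $u_1,\dots,u_{n-2}$ of $V'^\perp$ such that the hyperplanes $u_j^\perp$ are rational.

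Lemma \ref{lem:cover}, applied with $B_1=L$ and $Y_1=P$, gives a finite index subgroup $\Gamma\supset L$ with the following property. If $H$ is one of the $H_i$ or $u_j^\perp$, then every member of $\Gamma H$ which meets $P$ belongs to $LH$.

\begin{lemm}\label{lem:two}
1) Every $\sigma\in Z^1(L,V')$ extends to a cocycle $\tau_1\in Z^1(\Gamma,V)$.

2) There is $\tau_2\in Z^1(\Gamma,V)$, vanishing on $L$, such that $\varphi_{\tau_2}(\xi)\geq\frac12\|\xi^\perp\|$.
\end{lemm}
\begin{proof}
1) With a base point in $P$, the cocycle $\beta_{\Gamma H_i}$ restricts on $L$ to the bending cocycle of $c_i$. These cocycles span $Z^1(L,V')$ modulo coboundaries, and coboundaries extend.

2) By cocompactness, $u_j^\perp$ is the only member of $\Gamma u_j^\perp$ which meets a small tubular neighborhood of $P$. Take the base point $o$ in this neighborhood, with $\ps o{u_j}<0$. The neighborhood is convex and $L$ fixes $u_j$, so $\beta=\beta_{\Gamma u_j^\perp}$ vanishes on $L$.

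We claim that $\varphi_\beta(\xi)$ is the sum of the positive numbers $\ps v\xi$, where $v$ runs over the forward normals of the hyperplanes crossed by $[o,\xi)$. Indeed, in \eqref{eq:lim} the vector $\beta(g_i)$ differs from a partial sum of these normals by $g_ib_i$, with $b_i$ bounded, and $\ps{g_ib_i}\xi=\ps{b_i}{g_i^{-1}\xi}\to0$. In particular $\varphi_\beta(\xi)\geq\max(\ps{u_j}\xi,0)$.

Translate the domain by the $L$-fixed vector $-u_j/2$. The new cocycle still vanishes on $L$, and its function $\varphi$ is at least $\frac12|\ps{u_j}\xi|$. We take for $\tau_2$ the sum of these cocycles over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trees}]
Let $h_\sigma$ be the support function of $\Omega_\sigma\subset V'$. If $\xi$ is future lightlike and $\xi^\perp\neq0$, then $\xi'$ is future timelike, and we put
$$f(\xi)=\frac{h_\sigma(\xi')-\varphi_{\tau_1}(\xi)}{\|\xi^\perp\|}.$$
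By \eqref{eq:equiv}, $f$ descends to a continuous function on the compact space
$$(\Sp\setminus\partial P)/L\simeq(P/L)\times S^{n-3}.$$
Take $t>2\sup|f|$ and $\tau=\tau_1+t\tau_2$. Then $\varphi_\tau(\xi)>h_\sigma(\xi')$ whenever $\xi^\perp\neq0$. On the other hand $\varphi_\tau=\varphi_\sigma$ on lightlike vectors of $V'$, by \eqref{eq:lim} with $g_i\in L$. Hence $\overline\Omega_\tau\cap V'=\overline\Omega_\sigma$, and for $x$ in this set $\Lambda(x)$ is the same in both domains. So $\Sigma_\tau\cap V'=\Sigma_\sigma$.

A straight segment in $\Sigma_\sigma$ corresponds to an atom of the transverse measure, hence to a closed leaf \cite{Mess,BB}. If there is no closed leaf, a convex subset of $\Sigma_\tau$ thus contains at most one point of $\Sigma_\sigma$. If the lamination is non-zero, $\Sigma_\sigma$ is connected and is not a point, so it is uncountable.
\end{proof}

\section{Flat $(3+1)$-space-times without Fuchsian subgroups}

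In this section $\Gamma$ is as in Theorem \ref{th:three} and $[\tau]\neq0$. Cells have dimension at most $2$, and interiors and boundaries of cells are always relative ones. If $x$ is interior to a $2$-cell $C(\xi,\eta)$, then every element of $\Lambda(x)$ is orthogonal to $\{\xi,\eta\}^\perp$. So $\Lambda(x)=\{\xi,\eta\}$, and $x$ lies in no other cell. We need two lemmas.

\begin{lemm}\label{lem:segment}
Two distinct $2$-cells have at most one point in common.
\end{lemm}
\begin{proof}
We first show that if $C=C(\xi,\eta)$ is a $2$-cell, then $(\xi,\eta)$ is the axis of an element of $\Gamma$. By cocompactness there are distinct $g_i\in\Gamma$ such that the geodesics $(\xi_i,\eta_i)=g_i(\xi,\eta)$ all meet one compact set. The cells $C_i=(g_i)_\tau C$ stay in a compact subset of $V$. They are isometric to $C$, and the pairs $(\xi_i,\eta_i)\in\Sp^2$ stay away from the diagonal. So the prisms
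$$\operatorname{int}C_i+(0,1]\,\xi_i$$
lie in a bounded part of the convex hypersurface $\partial\Omega_\tau$, and their Euclidean $3$-volumes have a positive lower bound. At a point $z$ of the $i$-th prism we have $\Lambda(z)=\{\xi_i\}$, so prisms with different $\xi_i$ are disjoint. Hence $\xi_i$ takes finitely many values, and likewise $\eta_i$. Some $g_i^{-1}g_j\neq1$ therefore fixes $\xi$ and $\eta$.

Suppose now that distinct $2$-cells $C,C'$ share two points, and hence a segment, of direction $u$. The segment lies in the boundary of both, so neither is a round disc. Let $\gamma,\gamma'$ be the elements just found. They preserve the compact convex sets $C,C'$, so their rotational parts have finite order. Suitable powers of $\gamma$ and $\gamma'$ thus fix the spacelike vector $u$. Their axes are distinct, so they generate a non-elementary group preserving the plane $u^\perp$. This contradicts the hypothesis.
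\end{proof}

\begin{lemm}\label{lem:arc}
No set $\Lambda(x)$ contains an arc of a round circle.
\end{lemm}
\begin{proof}
Call a convex subset of $\HH^3$ \emph{flat} if $h_\tau$ is additive on the cone over it. By \eqref{eq:equiv} flatness is $\Gamma$-invariant, and by continuity it passes to limits. An arc in $\Lambda(x)$ gives a flat half-plane, hence arbitrarily large flat discs. By cocompactness there is a flat plane.

By Ratner and Shah \cite{Rat,Shah}, a plane either has cocompact stabilizer in $\Gamma$ or has a dense $\Gamma$-orbit in the space of planes. The first case is excluded, so all planes are flat. Any two points lie in a plane, so $h_\tau$ is linear. By \eqref{eq:equiv}, $\tau$ is then a coboundary, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
Suppose that $\Sigma_\tau$ is a countable union of convex sets, and hence of cells. We find a topological disc in $\Sigma_\tau$. We then use Baire's theorem, in the spirit of Sierpi\'nski's theorem on partitions of continua.

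\emph{Step 1: choice of a point.} If $\Lambda(x)$ lies in no round circle, then $x$ is the gradient of $h_\tau$ on a non-empty open set. So there are only countably many such $x$. If there is a $2$-cell, choose $x$ on its boundary and outside this countable set. If there is none, choose any $x\in\Sigma_\tau$ outside this set. This is possible because $\Sigma_\tau$ is connected, and is not a point since $\Gamma$ has no fixed point in $V$.

In both cases $x$ is interior to no $2$-cell, and $\Lambda(x)$ lies in a circle. By Lemma \ref{lem:arc}, another circle avoids $\Lambda(x)$ and separates it into two non-empty parts. So there are a spacelike vector $u$ and compact neighborhoods $A,B\subset\Sp$ of these parts, with $\ps u\cdot\geq1$ on $A$ and $\ps u\cdot\leq-1$ on $B$.

\emph{Step 2: a disc through $x$.} Put
$$f_A(z)=\max_{\xi\in A}\big(\ps z\xi-\varphi_\tau(\xi)\big),$$
and define $f_B$ likewise. Translation by $te_0$ subtracts $t$ from both functions, and $f_A-f_B$ increases at rate at least $2$ in the direction $u$. So $Z=\{f_A=f_B=0\}$ meets each affine plane directed by $e_0$ and $u$ in exactly one point, which depends continuously on the plane. Thus $Z$ is homeomorphic to $\R^2$.

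Near $x$, the inequalities defining $\overline\Omega_\tau$ are strict for $\xi\notin A\cup B$. So $x$ has an open disc neighborhood $Z_0$ in $Z$, contained in $\Sigma_\tau$, such that $\Lambda(z)$ meets both $A$ and $B$ for all $z\in Z_0$. If such a point $z$ is interior to a $2$-cell $C(\xi,\eta)$, then one of $\xi,\eta$ is in $A$ and the other is in $B$. The cell is then contained in $Z$, and its interior is open in $Z$ by invariance of domain.

\emph{Step 3: Baire's theorem.} Let $F$ be the set of points of $Z_0$ which are interior to no $2$-cell. It is closed in $Z_0$ and contains $x$. Each component of $Z_0\setminus F$ lies in a single $2$-cell. By Baire's theorem, there is an open set $O\subset Z_0$ such that $F\cap O$ is non-empty and lies in one cell. Hence $F\cap O\subset J$, where $J$ is a point, a segment, or the boundary curve of a $2$-cell. In particular $F$ is nowhere dense in $O$.

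If an open set $O'\subset O$ meets $F$, then $O'\setminus F$ does not lie in a single $2$-cell. Otherwise $O'$ would lie in this cell by density, and in its interior by invariance of domain.

Suppose that $F\cap O$ contains no arc. Being a subset of $J$, it then has dimension zero, so it does not disconnect an open disc $O'\subset O$ around one of its points. This contradicts the previous paragraph. So $F\cap O$ contains an arc of $J$, and it coincides with this arc near an interior point of the arc. By the Schoenflies theorem, that point has a neighborhood $O'\subset O$ which $F$ cuts into two half-discs, with an arc as common boundary. By the previous paragraph, the half-discs lie in two distinct $2$-cells. Both cells contain the common arc, which contradicts Lemma \ref{lem:segment}.
\end{proof}

\end{document}
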